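\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qp}{{\mathbb{Q}_p}}
\newcommand{\cp}{\mathbb{C}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\lqp}{\overline{\mathbb{Q}}_p}
\newcommand{\lfp}{\overline{\mathbb{F}}_p}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\li}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
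\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GSpin}{GSpin}

\title[Hilbert irreducibility and Newton strata]{Hilbert irreducibility and the existence of PEL-type Abelian varieties modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, at a prime of good reduction, every admissible isocrystal occurs on a PEL Shimura variety of type (A) or (C). The point we construct is the reduction of a special point. Its torus at $p$ comes from a minimal element in a Weyl orbit, and its global torus from Hilbert's irreducibility theorem. Neither the converse to Mazur's inequality nor the Hasse principle is needed. The argument also covers Shimura data of Hodge type and Spin groups.
\end{abstract}

\maketitle

\tableofcontents

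\section*{Introduction}

Take a PEL Shimura variety of type (A) or (C), with group $G$, and a prime $p$ of good reduction. A geometric point of the special fiber is an Abelian variety with additional structures, and its crystalline homology is an isocrystal with $G$-structure. By results of Rapoport--Richartz and Kottwitz \cite{RR, K97}, the class of this isocrystal belongs to a finite set $B(G_\qp,\mu)$ defined by group theory. Fargues and Rapoport conjectured that every element of this set occurs, in other words that no Newton stratum is empty. Viehmann and Wedhorn \cite{VW} proved this with the Ekedahl--Oort stratification. Kret \cite{Kret} gave a proof with the trace formula, which for type (C) relies on Arthur's description of the discrete spectrum. Lee \cite{Lee} and Kisin, Madapusi Pera and Shin \cite{KMS} treated varieties of Hodge type by reducing special points; see \cite[\S4]{Vi} for further work, including that of Yu. The statement has since been extended to Abelian type \cite{SZ} and to general integral canonical models \cite{MY}.

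The most direct of these proofs are the ones by special points. They follow Langlands and Rapoport \cite[\S5]{LR} and have two substantial steps. The first produces a maximal torus of $G_\qp$ with a suitable cocharacter. It goes through \cite[Lemma~5.11]{LR}, whose input is the non-emptiness of an affine Deligne--Lusztig variety, that is, the converse to Mazur's inequality \cite{Wi, Ga}. The second step uses the Galois cohomology of algebraic groups over $\Q$ to turn this local cocharacter into the Hodge cocharacter of a special point. We keep this strategy, and replace each of the two steps by an argument of less than a page.

Chapter 1 contains the local step. Its main lemma is an exercise on root systems.

Chapter 2 contains the global step, for an arbitrary Shimura datum whose group is quasi-split at $p$.

In Chapter 3 we reduce the special point and obtain the main result, Theorem~\ref{thm:main}. Types (A) and (C) are handled together, the result is unconditional, and $p=2$ is allowed.

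Chapter 4 is a complement. It explains why the proof also applies to data of Hodge type, and to the Spin groups that are treated conditionally in \cite{Kret}.

Here is the method. A special point is given by a maximal torus $T\subset G$ with a Hodge cocharacter $\mu_h$. To reduce it one needs an embedding $\iota\colon\Qbar\to\lqp$. By the Shimura--Taniyama formula, the Newton point of the reduction is the average of $\iota(\mu_h)$ under $\Gal(\lqp/\qp)$. So for $b\in B(G_\qp,\mu)$, with Newton point $\nu_b$, we have to solve
\begin{equation}\label{eq:goal}
\li{\iota(\mu_h)}\sim\nu_b,
\end{equation}
where the bar is the average and $\sim$ is conjugacy. Locally, we start from $\mu$ and subtract simple coroots, staying in the Weyl orbit, for as long as the average stays above $\nu_b$ at the break points. When this process stops, equality holds at all break points, and passing to an elliptic torus of a Levi subgroup gives a cocharacter with average $\nu_b$. Globally, it is easy to find a torus $T$ that is correct both at $p$ and at infinity. The difficulty is that the cocharacter we want at $p$ differs from $\mu_h$ by an unknown element of the Weyl group. We do not correct this difference by changing $T$. We treat $\iota$ as one of the unknowns in \eqref{eq:goal}. If $T$ is generic, the two cocharacters are Galois conjugate over the reflex field, and a change of $\iota$ takes one to the other.

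Generic tori are supplied by Hilbert irreducibility on the Lie algebra of $G$. This device is Deligne's \cite[Thm.~5.1]{De}, who used it to control reflex fields of special points; Chai and Oort \cite{CO} used a variant to construct Weyl CM points. What we add to it is a condition at $p$ and the freedom in $\iota$. Our other inputs are Kottwitz's classification of isocrystals, the existence of anisotropic tori, Chevalley's restriction theorem, and standard facts on Abelian varieties. They are stated where they are used.

\bigskip

Some conventions. We take $\Qbar$ inside $\C$. We write $\Gamma=\Gal(\lqp/\qp)$, $\cp$ for the completion of $\lqp$, and $L\subset\cp$ for the completion of the maximal unramified extension of $\qp$, with Frobenius $\sigma$. Cocharacters and roots are absolute ones. If $T$ is a torus over $\qp$ and $\lambda\in X_*(T)$, then $\li\lambda\in X_*(T)_\Q$ is the average of the $\Gamma$-orbit of $\lambda$.

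\section{Averaged cocharacters}

We realize each admissible Newton point as the average of a conjugate of $\mu$.

\subsection{Isocrystals}\label{sec:isocrystals}
Let $G$ be a quasi-split connected reductive group over $\qp$. Fix a Borel subgroup and a maximal torus $T_0$ in it, both defined over $\qp$. Let $W$ be the Weyl group, $\Delta$ the set of simple roots, $\rho$ half the sum of the positive roots, $Q^\vee$ the coroot lattice, and $\pi_1(G)=X_*(T_0)/Q^\vee$. The group $\Gamma$ permutes $\Delta$.

Let $B(G)$ be the quotient of $G(L)$ by $\sigma$-conjugacy. An element $g\in G(L)$ has a \emph{slope morphism}, the rational cocharacter of $G_L$ that induces the slope grading of $(V\otimes L,g\sigma)$ for each representation $V$. Its dominant conjugate depends only on the class $b$ of $g$. This is the \emph{Newton point} $\nu_b\in X_*(T_0)_\Q^\Gamma$. There is also the Kottwitz map $\kappa_G\colon B(G)\to\pi_1(G)_\Gamma$. We use three parts of Kottwitz's classification:
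\begin{itemize}
\item[(\textbf{K1})] The pair $(\nu_b,\kappa_G(b))$ determines $b$ \cite[4.13]{K97}.
\item[(\textbf{K2})] Let $M$ be the centralizer of $\nu_b$. Then $b$ is the image of a class $b_M\in B(M)$ with Newton point $\nu_b$ \cite[Prop.~6.2]{K85}, \cite[5.1]{K97}.
\item[(\textbf{K3})] The map $\kappa_G$ is functorial in $G$, and $\nu_b$ and $\kappa_G(b)$ have the same image in $\pi_1(G)_\Gamma\otimes\Q$ \cite[Thm.~1.15]{RR}.
\end{itemize}

Let $\mu\in X_*(T_0)$ be dominant and minuscule, so that $\langle\alpha,\mu\rangle\in\{-1,0,1\}$ for all roots $\alpha$. By definition \cite[\S6]{K97}, a class $b$ lies in $B(G,\mu)$ if $\kappa_G(b)$ is the image of $\mu$ and $\li\mu-\nu_b$ is a non-negative linear combination of simple coroots.

\subsection{A lemma on Weyl orbits}
Fix $b\in B(G,\mu)$ and put $\nu=\nu_b$. Let $M$ be the centralizer of $\nu$, and $\Delta_M\subset\Delta$ its set of simple roots.

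\begin{lemma}\label{lem:orbit}
There is a $\lambda\in W\mu$ such that $\li\lambda-\nu$ is a linear combination of coroots of $M$.
\end{lemma}

\begin{remark}
The statement is known. It is a form of the minuscule case of the conjecture of Kottwitz and Rapoport proved in \cite{Wi, Ga}; compare also \cite[Thm.~5.1]{Ch}. Moving through an orbit one simple coroot at a time is also a feature of \cite{Ga}. The proof below uses none of these results.
\end{remark}

\begin{proof}
For $\lambda\in\mu+Q^\vee$ define rational numbers $c_\alpha(\lambda)$ by
\begin{equation}\label{eq:coefficients}
\li\lambda-\nu=\sum_{\alpha\in\Delta}c_\alpha(\lambda)\,\frac{\alpha^\vee}{|\Gamma\alpha|}.
\end{equation}
They depend only on the orbit $\Gamma\alpha$. Subtracting a simple coroot $\beta^\vee$ from $\lambda$ lowers $c_\alpha$ by $1$ if $\alpha\in\Gamma\beta$, and does not change it otherwise. The class $\kappa_M(b_M)$ maps to $\kappa_G(b)$, so it is represented by some $\lambda_0\in\mu+Q^\vee$. By (K3) for $M$ we have $c_\alpha(\lambda_0)=0$ for $\alpha\notin\Delta_M$. Hence $c_\alpha(\lambda)$ is an \emph{integer} for all $\alpha\notin\Delta_M$ and all $\lambda\in\mu+Q^\vee$.

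Consider the $\lambda\in W\mu$ that satisfy
\begin{equation}\label{eq:above}
c_\alpha(\lambda)\geq0\qquad\text{for all }\alpha\in\Delta\setminus\Delta_M.
\end{equation}
The cocharacter $\mu$ is one of them. Choose one with $\langle\rho,\lambda\rangle$ minimal. It suffices to show that the $\Gamma$-stable set $J=\{\alpha\in\Delta: c_\alpha(\lambda)>0\}$ is empty.

Let $\alpha\in J$. If $\langle\alpha,\lambda\rangle>0$, then $s_\alpha\lambda=\lambda-\alpha^\vee$, because $\lambda$ is minuscule. By integrality this element still satisfies \eqref{eq:above}, which contradicts minimality. So $\langle\alpha,\lambda\rangle\leq0$ for all $\alpha\in J$. Put $x=\li\lambda-\nu$. Averaging, and using that $\nu$ is dominant, we get $\langle\alpha,x\rangle\leq0$ for all $\alpha\in J$.

Write $x=x_+-x_-$, where $x_+$ is the part of the sum \eqref{eq:coefficients} indexed by $J$. Take a $W$-invariant inner product on $X_*(T_0)_\R$. We have just shown that $(x_+,x)\leq0$. Also $(x_+,x_-)\leq0$, since $x_+$ and $x_-$ are non-negative combinations of disjoint sets of simple coroots. Adding gives $(x_+,x_+)\leq0$. Thus $x_+=0$ and $J$ is empty.
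\end{proof}

\begin{example}
For $G=\GL_6$, $\mu=(1,1,1,0,0,0)$ and $\nu=(\frac23,\frac23,\frac23,\frac12,\frac12,0)$, the proof selects $\lambda=(0,1,1,0,1,0)$. On each block of $M=\GL_3\times\GL_2\times\GL_1$, the entries of $\lambda$ and of $\nu$ have the same sum.
\end{example}

\subsection{The torus at $p$}

\begin{proposition}\label{prop:local}
For each $b\in B(G,\mu)$ there are a maximal torus $T_p\subset G$ over $\qp$ and a cocharacter $\lambda_p\in X_*(T_p)$, conjugate to $\mu$, such that $\li{\lambda_p}=\nu_b$.
\end{proposition}

\begin{proof}
A semisimple group over $\qp$ has an anisotropic maximal torus \cite[Thm.~6.21]{PR}. Let $T'$ be such a torus in $M^{\mathrm{der}}$, and let $T_p$ be its product with the connected center of $M$. As $\nu$ is central in $M$, it lies in $X_*(T_p)_\Q$. Conjugate the cocharacter $\lambda$ of Lemma~\ref{lem:orbit} under $M(\lqp)$ to a cocharacter $\lambda_p$ of $T_p$. The images of $\lambda$ and $\lambda_p$ in the torus $M/M^{\mathrm{der}}$ are equal, so the image of $\li{\lambda_p}-\nu$ there is zero. Therefore $\li{\lambda_p}-\nu\in X_*(T')_\Q^\Gamma=0$.
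\end{proof}

\section{Special points}

We now solve Equation~\eqref{eq:goal}.

\subsection{Shimura data}\label{sec:data}
In this chapter we use the following notations:
\begin{itemize}
\item $G$ is a connected reductive group over $\Q$, with Lie algebra $\g$;
\item $X$ is a $G(\R)$-conjugacy class of morphisms $h\colon\Res_{\C/\R}\Gm\to G_\R$;
\item $\mu_h$ is the cocharacter of $G_\C$ that has weight $i$ on the Hodge component $V^{i,j}$ of each representation $V$, and we assume that it is minuscule;
\item $\mu$ is the conjugacy class of the $\mu_h$, and the reflex field $E\subset\Qbar$ is its field of definition;
\item $\p$ is a prime of $E$ above $p$, and we fix an embedding $E\subset\lqp$ that induces it;
\item for a maximal torus $T$, the set $C(T)\subset X_*(T)$ consists of the cocharacters in the class $\mu$. It is one orbit of the Weyl group.
\end{itemize}
Through $E\subset\lqp$ we view $\mu$ as a conjugacy class over $\lqp$. Our $\mu_h$ is the inverse of Deligne's; this is the sign that goes with crystalline homology.

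\subsection{An irreducible polynomial}
For a cocharacter $\lambda$ of $G_{\Qbar}$ and $Y\in\g_{\Qbar}$, let $(\lambda,Y)$ be the value of the Killing form on $d\lambda(1)$ and $Y$.

\begin{lemma}\label{lem:polynomial}
There is a polynomial $P$ on $\g\times\mathbb A^1$, with coefficients in $E$, such that
\begin{equation}\label{eq:P}
P(Y,t)=\prod_{\lambda\in C(T)}\bigl(t-(\lambda,Y)\bigr)
\end{equation}
for all maximal tori $T\subset G_{\Qbar}$ and all $Y\in\Lie T$. It is monic in $t$ and irreducible over $\Qbar$.
\end{lemma}

\begin{proof}
Fix $T$, with Weyl group $W$. Chevalley's theorem says that restriction is an isomorphism $\Qbar[\g]^G\to\Qbar[\Lie T]^W$. So the right hand side of \eqref{eq:P} extends to a $G$-invariant polynomial $P$, monic in $t$. By conjugation \eqref{eq:P} holds for every $T$. This property characterizes $P$, since semisimple elements are dense. Hence $P$ is fixed by $\Gal(\Qbar/E)$.

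Let $P_1$ be an irreducible factor of $P$ over $\Qbar$. We may take it monic in $t$, of positive degree. There are finitely many such factors and $G$ is connected, so $P_1$ is $G$-invariant. Its restriction to $\Lie T$ is then a $W$-invariant product of some of the linear forms $t-(\lambda,\cdot)$. These forms are distinct, because the Killing form is non-degenerate on the span of the coroots, and $W$ permutes them transitively. So all of them occur, and $P_1=P$.
\end{proof}

\begin{example}
In the Siegel case $G=\GSp_{2g}$, let $\pm y_1,\dots,\pm y_g$ be the eigenvalues of the traceless part of $Y$. Up to a constant factor, the roots of $P(Y,t)$ are the $2^g$ sums $\pm y_1\pm\dots\pm y_g$.
\end{example}

\subsection{The approximation argument}
We use Hilbert's irreducibility theorem in the following form:
\begin{itemize}
\item[(\textbf{H})] If $P\in E[x_1,\dots,x_n,t]$ is monic in $t$ and irreducible, then the points $x\in\Q^n$ for which $P(x,t)$ is irreducible in $E[t]$ are dense in $\R^n\times\Q_p^n$.
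\end{itemize}
Indeed, the other points form a thin subset of $\Q^n$ \cite[\S\S3.2--3.3]{Se}, and weak approximation persists outside a thin set \cite[Thm.~3.5.3]{Se}; see also \cite{Ek}.

\begin{proposition}\label{prop:global}
Assume that $G_\qp$ is quasi-split, and let $b\in B(G_\qp,\mu)$. There are a maximal torus $T\subset G$ over $\Q$, a point $h\in X$ that factors through $T_\R$, and an $E$-embedding $\iota\colon\Qbar\to\lqp$, such that $\li{\iota(\mu_h)}\in X_*(T_\qp)_\Q$ is conjugate to $\nu_b$.
\end{proposition}

\begin{proof}
Let $(T_p,\lambda_p)$ be as in Proposition~\ref{prop:local}. Let $T_\infty\subset G_\R$ be a maximal torus containing the image of some element of $X$. For $v\in\{p,\infty\}$ put
$$
U_v=\{\Ad(g)H : g\in G(\Q_v),\ H\in\Lie T_v\text{ regular}\}\subset\g\otimes\Q_v.
$$
This set is non-empty. It is open, because $\g\otimes\Q_v=\Lie T_v+[\g\otimes\Q_v,H]$ for regular $H$, so that $(g,H)\mapsto\Ad(g)H$ is a submersion. By (H) and Lemma~\ref{lem:polynomial}, there is a $Y\in\g$, lying in $U_p$ and in $U_\infty$, such that $P(Y,t)$ is irreducible over $E$. Its connected centralizer $T$ is a maximal torus over $\Q$. Fix an $E$-embedding $\iota_0\colon\Qbar\to\lqp$. The three properties of $Y$ have the following consequences.
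\begin{enumerate}
\item The torus $T_\R$ is $G(\R)$-conjugate to $T_\infty$. So some $h\in X$ factors through it, and $\mu_h\in C(T)$.
\item The torus $T_\qp$ is $G(\qp)$-conjugate to $T_p$. This conjugation commutes with $\Gamma$. Applying it to $\lambda_p$, we find $\lambda\in C(T)$ with $\li{\iota_0(\lambda)}$ conjugate to $\nu_b$.
\item The roots of $P(Y,t)$ are distinct, and $\Gal(\Qbar/E)$ permutes them transitively. By \eqref{eq:P}, the map $(\cdot,Y)$ is an equivariant bijection from $C(T)$ to the set of roots. So $\lambda=\tau(\mu_h)$ for some $\tau\in\Gal(\Qbar/E)$.
\end{enumerate}
The embedding $\iota=\iota_0\circ\tau$ has the required property.
\end{proof}

\section{Unitary and symplectic groups}

We reduce the special point of Proposition~\ref{prop:global} and find it in the desired stratum.

\subsection{PEL datum}\label{sec:PEL}
We take the setting of Kottwitz \cite[\S5]{K92}:
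\begin{itemize}
\item $B$ is a simple $\Q$-algebra with a positive involution $*$;
\item $V$ is a finitely generated $B$-module with a non-degenerate alternating form, for which the adjoint of $a\in B$ is $a^*$;
\item $G$ is the group of $B$-linear similitudes of $V$. The datum has type (A) or (C), so $G$ is connected;
\item $X$ is the $G(\R)$-conjugacy class of a $B$-linear Hodge structure on $V$ of type $\{(-1,0),(0,-1)\}$ that is polarized by the form;
\item $p$ is a prime of good reduction. Thus $B$ and $G$ are unramified at $p$, and we are given a $*$-stable order $\cO_B$, maximal at $p$, and a self-dual $\cO_B$-lattice in $V_\qp$, with hyperspecial stabilizer $K_p$;
\item $K=K_pK^p$, where $K^p\subset G(\mathbb A_f^p)$ is any sufficiently small compact open subgroup.
\end{itemize}
The notations of \S\ref{sec:data} apply. Let $\Sh_K$ be the moduli scheme over $\cO_{E,(\p)}$ of Abelian schemes up to prime-to-$p$ isogeny, with an $\cO_B$-action satisfying the determinant condition, a compatible prime-to-$p$ polarization, and a level structure. Each $h\in X$ gives a complex point $[h,1]$ of $\Sh_K$. Its Abelian variety has first rational homology $V$, with Hodge structure $h$ and with the given $B$-action and form \cite[\S8]{K92}.

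For $x\in\Sh_K(\lfp)$, let $N_x$ be the dual of the first rational crystalline cohomology of its Abelian variety. It is an isocrystal over $L$, with a $B$-action and an alternating form. There exists a $B$-linear similitude $N_x\to V\otimes L$. It turns the Frobenius into $g\sigma$ for some $g\in G(L)$, and the class $b(x)$ of $g$ is well defined and lies in $B(G_\qp,\mu)$ \cite{RR}, \cite[\S6]{K97}. The \emph{Newton stratum} $\Sh^b_{K,\p}$ is the locus in the special fiber where $b(x)=b$. (Other conventions for the Dieudonn\'e module only relabel the strata.)

\subsection{The slopes of a special point}\label{sec:slopes}
Let $A$ be a complex Abelian variety and $V=H_1(A,\Q)$. Assume that the Hodge structure $h$ factors through a $\Q$-torus $T\subset\GL(V)$. A maximal $\Q$-torus of $\GL(V)$ containing $T$ is the unit group of an \'etale algebra $R\subset\End(V)$, over which $V$ is free of rank one. Since $R$ commutes with $h$, we have $R\subset\End(A)_\Q$. So $A$ has complex multiplication. It is therefore defined, with its endomorphisms, over a number field over which it has good reduction everywhere \cite[\S1.7]{CCO}, \cite[Thm.~6]{ST}.

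An embedding $\iota\colon\Qbar\to\lqp$ now gives an Abelian scheme $\cA$ over the ring of integers $\cO$ of a finite extension of $\qp$. Let $N$ be the dual of the first rational crystalline cohomology of $\cA_{\lfp}$. Extend $\iota$ to an isomorphism $\C\cong\cp$. The comparisons of de Rham cohomology with crystalline cohomology \cite[\S\S2--3]{BO} and with Betti cohomology give an isomorphism
\begin{equation}\label{eq:comparison}
c\colon N\otimes_L\cp\cong H_1^{\mathrm{dR}}(\cA_{\cp})\cong V\otimes_\Q\cp.
\end{equation}
It commutes with $\End(A)$, and it preserves the form attached to a polarization up to a scalar.

\begin{lemma}[Shimura--Taniyama]\label{lem:ST}
The map $c$ takes the slope grading of $N$ to the weight grading of $\li{\iota(\mu_h)}$.
\end{lemma}

\begin{proof}
We recall Tate's argument \cite{Ta}. After an isogeny, the maximal order of $R$ acts on $\cA$. Write $R\otimes\qp$ as a product of fields $R_w$. Then $\cA[p^\infty]$ splits into factors of height $n_w=[R_w:\qp]$ and of some dimension $d_w$. Accordingly $N=\bigoplus N_w$, where $N_w$ has $n_w$ slopes, with sum $-d_w$. Each isoclinic summand of $N_w$ is a module over $R_w\otimes_\qp L$. It is free, because $\sigma$ permutes the factors of this ring transitively, so its dimension is divisible by $n_w$. Hence $N_w$ is isoclinic of slope $-d_w/n_w$.

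The space $V\otimes\cp$ is a sum of lines, one for each homomorphism $\chi\colon R\to\lqp$. On such a line $\iota(\mu_h)$ has weight $-1$ if $\chi$ occurs in $\Lie\cA_{\cp}$, and weight $0$ otherwise. The $\chi$ that factor through $R_w$ form one $\Gamma$-orbit with $n_w$ elements, and $d_w$ of them occur in the Lie algebra. So $\li{\iota(\mu_h)}$ has weight $-d_w/n_w$ on the sum of their lines, which is $c(N_w\otimes\cp)$.
\end{proof}

\subsection{The reduction argument}

\begin{theorem}[Viehmann--Wedhorn]\label{thm:main}
Let $\Sh_K$ be a PEL Shimura variety of type \textup{(A)} or \textup{(C)}, and let $\p$ be a prime of $E$ above a prime $p$ of good reduction. For every $b\in B(G_\qp,\mu)$, the Newton stratum $\Sh_{K,\p}^b$ is non-empty.
\end{theorem}

\begin{remark}
The generic fiber of $\Sh_K$ may consist of several copies of the canonical model of $(G,X)$. Our point comes from the copy defined by $V$ itself. A level $K^p$ that is not small is dealt with by taking the image of a point of smaller level.
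\end{remark}

\begin{proof}
The group $G_\qp$ is unramified, hence quasi-split. Take $(T,h,\iota)$ as in Proposition~\ref{prop:global}, and apply \S\ref{sec:slopes} to the Abelian variety of the point $[h,1]$. We enlarge $\cO$ so that it contains $\cO_{E,(\p)}$ and all the additional structures are defined over its fraction field. The $\cO_B$-action and the polarization extend to $\cA$ by the N\'eron property. The level structure extends because the prime-to-$p$ torsion of $\cA$ is finite \'etale. The determinant condition holds over $\cO$ because it holds over the fraction field; here we use that $\iota$ is an $E$-embedding. We obtain a point of $\Sh_K(\cO)$. Let $x\in\Sh_K(\lfp)$ be its reduction, so that $N_x=N$.

The map $c$ of \eqref{eq:comparison} is a $B$-linear similitude. It therefore differs by an element of $G(\cp)$ from the similitude $N_x\to V\otimes L$ used to define $b(x)$. By Lemma~\ref{lem:ST}, the slope morphism of $b(x)$ is conjugate to $\li{\iota(\mu_h)}$, and hence $\nu_{b(x)}=\nu_b$. Both classes lie in $B(G_\qp,\mu)$, so they also have the same image under $\kappa_G$. By (K1) we conclude that $b(x)=b$.
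\end{proof}

\section{Other Shimura data}

The moduli problem played a small role above. We record two further known cases that the argument covers, given the construction of the integral models and of their strata.

\subsection{Hodge type}
Let $(G,X)$ be of Hodge type, with $G\subset\GSp(V)$, and let $K_p$ be hyperspecial. Write $G$ as the stabilizer in $\GL(V)$ of a family of tensors $s$. The integral canonical model $\Sh_K$ has the following properties (\cite{Ki10}, \cite[\S1]{Ki17}, and \cite{KM} for $p=2$):
\begin{itemize}
\item[(\textbf{M1})] It is finite over a Siegel moduli scheme over $\cO_{E,(\p)}$.
\item[(\textbf{M2})] For $x\in\Sh_K(\lfp)$, the isocrystal $N_x$ carries Frobenius-invariant tensors $s_x$. The class $b(x)\in B(G_\qp,\mu)$ is defined through an isomorphism $(N_x,s_x)\cong(V\otimes L,s)$.
\item[(\textbf{M3})] For each lift of $x$ to a ring $\cO$ as in \S\ref{sec:slopes}, the crystalline--de Rham comparison takes $s_x$ to the de Rham realization of $s$.
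\end{itemize}

\begin{theorem}[Lee, Kisin--Madapusi Pera--Shin]\label{thm:hodge}
The conclusion of Theorem~\ref{thm:main} holds for Shimura varieties of Hodge type with hyperspecial level at $p$.
\end{theorem}

\begin{proof}
Take $(T,h,\iota)$ as before. The Abelian variety of $[h,1]$ has good reduction, so by (M1) this point extends over $\cO$. Let $x$ be its reduction. By (M3), the map $c$ takes $s_x$ to $s$, so it differs from the isomorphism in (M2) by an element of $G(\cp)$. Lemma~\ref{lem:ST} and (K1) again give $b(x)=b$.
\end{proof}

\subsection{Spin groups}
Let $F$ be a totally real field, and $U$ a quadratic space over $F$ of signature $(n,2)$ at every real place, with $n\geq1$. Let $G=\Res_{F/\Q}\GSpin(U)$, and let $X$ be the space of oriented negative planes in $U\otimes_\Q\R$. For odd $n$ these are the data of \cite[\S5]{Kret}. They are of Abelian type. For such data the Newton strata of the integral canonical model are the inverse images of those of the adjoint Shimura variety \cite[\S2.3]{SZ}, and the labels correspond under the bijection $B(G_\qp,\mu)\to B(G^{\mathrm{ad}}_\qp,\mu)$ of \cite[6.5]{K97}.

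\begin{corollary}
For this datum and hyperspecial level at $p$, all Newton strata are non-empty.
\end{corollary}

\begin{proof}
Let $G'\subset G$ be the subgroup on which the spinor norm lies in $\Gm\subset\Res_{F/\Q}\Gm$. It has the same derived group as $G$, and $K_p\cap G'(\qp)$ is hyperspecial. Choose orthogonal vectors $e_1,e_2\in U$ that span a totally negative plane. The point of $X$ that they define factors through $G'_\R$; let $X'$ be its conjugacy class. The Kuga--Satake form attached to $e_1e_2$ on the Clifford algebra of $U$ \cite[\S3]{MP}, composed with the trace of $F/\Q$, makes $(G',X')$ a datum of Hodge type. The morphism from its integral canonical model to that of $(G,X)$ commutes with the maps to the adjoint Shimura variety. It therefore sends each Newton stratum into the stratum with the same label, and Theorem~\ref{thm:hodge} applies.
\end{proof}

\end{document}
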